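\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\On}{\mathsf{On}}
\newcommand{\Off}{\mathsf{Off}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\adv}{\mathsf{adv}}
\newcommand{\Eval}{\mathsf{Eval}}

\begin{document}
\title{Statistical Versus Perfect Multi-Server\\ Private Information Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Private information retrieval (PIR) is usually required to have perfect privacy and zero error. Can statistical leakage and a nonzero error probability substantially lower its communication complexity? The classical reductions exchange one imperfection for the other, but do not remove both. We show that both can be removed from one-round schemes, for every collusion pattern and without adding servers. Fix the number of servers, and consider $M$ one-bit files and $K$ possible coalitions. A scheme with communication $c$, statistical leakage $\delta$, and error probability $\epsilon$, where $K\delta+2\epsilon$ is bounded away from $1$ from below, yields a perfectly private zero-error scheme with communication $O(c(c+\log M)\log M)$. If $\epsilon=0$, the bound is $O(c\log M)$. For noncolluding servers, all remaining constant pairs $(\delta,\epsilon)$ admit a trivial scheme. The proof passes through weakly-private information retrieval (WPIR). Every WPIR scheme with maximal leakage $\rho$ can be made perfectly private at the cost of a factor $O(2^\rho\log M)$, and this order is optimal for conversions that send lists of the original queries. We also obtain perfect PIR from every nonadaptive constant-query locally decodable code, and perfect from statistical function secret sharing for three or more noncolluding servers.
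\end{abstract}

\section{Introduction}

In private information retrieval (PIR), introduced by Chor \emph{et al.}~\cite{CGKS}, a user retrieves one of $M$ files from $n$ replicated servers and hides the index of the file. Determining the least total communication for a fixed number of servers is a central problem of information-theoretic cryptography. The upper bounds have fallen repeatedly~\cite{Yek,Efr,DG,GKS,GR,Quasi}, and the constructions behind them have perfect privacy and zero error.

The problem also has a relaxed definition~\cite{GKST,WdW,Trev}. There, the views of a server for two requests may differ by $\delta$ in total variation (TV) distance, and the user may err with probability $\epsilon$. It is this version that is equivalent to locally decodable codes (LDCs)~\cite{KT,GKST}. The known reductions leave open whether the two definitions have comparable complexity. Discarding revealing queries and inserting dummy ones can make privacy perfect, but retrieval then fails with positive probability. Repetition makes this probability small without making it zero, and retrying after a failure can reveal information about the index. For example, a statistical scheme with polylogarithmic communication was not known to imply a perfect one. Collusion adds a further obstacle, since correcting the view of one coalition disturbs the views of the coalitions that overlap it.

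We settle this question for one-round schemes, up to a polynomial loss, using the weakly-private information retrieval (WPIR) framework of Lin \emph{et al.}~\cite{Lin}. Their key observation is that retrievability depends only on the support of the user's random strategy. Its distribution can therefore be biased freely, at a price in leakage. They use this freedom to increase the download rate for long files. We use it twice. A first bias turns the errors and the statistical leakage of an arbitrary scheme into a constant amount of maximal leakage (MaxL). A second bias, applied to the choice between real and dummy retrievals, cancels that leakage exactly.

Our contributions are the following.
\begin{itemize}
\item Every WPIR scheme with MaxL $\rho$ against any collusion pattern can be made perfectly private on the same servers. For fixed $n$, queries and answers grow by a factor $O(2^\rho\log M)$ (Theorem~\ref{thm:main}).
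\item Statistical and perfect PIR have polynomially related communication, up to factors of $\log M$, whenever $K\delta+2\epsilon<1$, where $K$ is the number of coalitions. The same holds under constant mutual information (MI) leakage. The error only has to be bounded on average over the index and the database (Theorem~\ref{thm:stat}).
\item For all values of $(\delta,\epsilon)$, time-sharing between perfect schemes for smaller collusion patterns is optimal up to the same loss and an arbitrarily small constant increase in $\delta$ and $\epsilon$ (Theorem~\ref{thm:ts}).
\item Every nonadaptive $n$-query LDC, linear or not, gives a perfectly private zero-error $n$-server scheme (Corollary~\ref{cor:ldc}). For $n\ge3$ noncolluding servers, leakage can also be removed while keeping additive reconstruction (Theorem~\ref{thm:fss}).
\item The factor $2^\rho\log M$ is optimal for list conversions (Theorem~\ref{thm:conv}). For noncolluding servers, retrieval becomes trivial as soon as $K\delta+2\epsilon\ge1$ (Theorem~\ref{thm:dich}).
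\end{itemize}
To our knowledge, the equivalence in Theorem~\ref{thm:stat} is new even for two noncolluding servers.

\subsection{Related Work}

The closest results are the reductions between PIR and LDCs. Goldreich \emph{et al.}~\cite{GKST} turn statistically private schemes into smooth codes. Katz and Trevisan~\cite{KT}, and Bri\"et and de Wolf~\cite{BdW} for worst-case databases, turn smooth codes into perfectly private schemes with a small advantage over guessing. These reductions concern noncolluding servers and end with a positive error probability.

For long files and perfect privacy, Sun and Jafar~\cite{SJ} showed that a vanishing error probability does not increase the capacity. Tradeoffs between leakage and cost were studied in~\cite{TDG,Samy,Lin}. These works do not compare the optimal total communication of the two models. In the related problem of conditional disclosure of secrets, perfect correctness is known to have a cost~\cite{AV}.

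The same gap has appeared for distributed point functions (DPFs). Boyle \emph{et al.}~\cite{BGIK} obtained subpolynomial keys with three servers for statistical privacy, but needed four for perfect privacy. The conversions from PIR to perfect DPFs in~\cite{BGIK,LKZ,DZ} double the number of servers. A perfect three-server DPF with keys of $2^{O((\log\log M)^2)}$ bits, over a prime field selected by the construction, was recently given in~\cite[Thm.~27]{Quasi}. Our contribution on this topic is a general conversion that preserves the number of servers.

Several of our tools have precedents. Choosing a list entry in proportion to a likelihood ratio, and rejection sampling from a list, are standard in channel simulation~\cite{Cuff,HJMR}. Signed corrections that make approximately equal marginals equal appear in~\cite{AGM,BIVW}. Our use of a few fixed shifts of the database is in the style of Newman~\cite{Newman}, and a passage from average-case to worst-case local decoding was proved in~\cite{BDG}. The main new ingredients are the hidden switch of Lemma~\ref{lem:switch} and the correlated use of such switches in Section~\ref{sec:bias}.

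\subsection{Organization of Paper}

Section~\ref{sec:prelim} gives the model. Section~\ref{sec:main} converts WPIR schemes into perfect ones, and Section~\ref{sec:stat} treats errors and statistical leakage. Section~\ref{sec:fss} considers additive reconstruction. Converse results are in Section~\ref{sec:conv}, and Section~\ref{sec:concl} concludes. The remaining proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We write $[n]=\{1,\dots,n\}$, and $\log$ has base $2$. All alphabets are finite. For a tuple $q=(q_1,\dots,q_n)$ and $S\subseteq[n]$, the \emph{$S$-view} is $q_S=(q_l)_{l\in S}$. If $P$ is a probability mass function (PMF) on tuples, then $P_S$ is the PMF of the $S$-view. We also regard an $S$-view as an $n$-tuple with a blank symbol $\bot$ outside $S$. Inequalities between PMFs hold pointwise.

We use the following Chernoff bound. If $X_1,\dots,X_\lambda$ are independent, lie in $[0,C]$, and have mean $1$, then
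\begin{equation}\label{eq:chernoff}
\Pr\Bigl[\sum_j X_j<\lambda/2\Bigr]\le e^{-\lambda/(8C)}.
\end{equation}

\subsection{System Model}

Each of $n$ servers stores a database $x=(x_1,\dots,x_M)$, where $M\ge2$.

\begin{definition}
An $(M,n)$ information retrieval (IR) scheme with query length $u\ge1$ and answer length $a\ge1$ consists of:
\begin{itemize}
\item query alphabets $\cQ_l\subseteq\{0,1\}^u$ and, for each $m\in[M]$, a PMF $P^m$ on $\cQ_1\times\dots\times\cQ_n$;
\item answer functions $\varphi_l(q_l,x)\in\{0,1\}^a$, $l\in[n]$;
\item a decoder that estimates $x_m$ from $m$, the queries, and the answers.
\end{itemize}
To request file $m$, the user draws $q\sim P^m$ and sends $q_l$ to server $l$.
\end{definition}

Both lengths are worst-case quantities. The scheme has \emph{perfect retrievability} if the estimate is correct for all $m$, all $x$, and all $q\in\operatorname{supp}P^m$. Following~\cite{Lin}, we call a scheme with perfect retrievability and possibly nonzero leakage a \emph{WPIR scheme}. Its files may have any size.

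When errors are allowed, we take $x\in\{0,1\}^M$, as is customary in the study of communication complexity. The \emph{error probability} is averaged over a uniform index $\Theta$, the queries $Q\sim P^\Theta$, and an independent uniform database. A bound on the worst-case error implies the same bound on this average. Deterministic answers and decoding entail no loss of generality: any further randomness of the servers, or of the user given $(m,q)$, can be fixed to its best value.

\subsection{Metrics of Information Leakage}

A \emph{collusion pattern} is a family $\cT$ of nonempty subsets of $[n]$, called coalitions. We let $K=|\cT|$, let $t$ be the largest coalition size, and put
\[
\cD=\{S: S\subseteq T\text{ for some }T\in\cT\}.
\]
Ordinary $t$-privacy has $K=\binom nt$, and noncolluding servers have $t=1$ and $K=n$. The MaxL~\cite{IWK,Lin}, the MI leakage, and the TV leakage of $(P^m)$ against $\cT$ are, respectively,
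\[
\max_{T\in\cT}\log\sum_y\max_m P^m_T(y),\qquad
\max_{T\in\cT}I(\Theta;Q_T),\qquad
\max_{T\in\cT}\max_{m,m'}\|P^m_T-P^{m'}_T\|_{\mathsf{TV}}.
\]
The family is \emph{perfectly private} if $P^m_T$ does not depend on $m$ for any $T\in\cT$. A scheme is \emph{perfect} if it is perfectly private and has perfect retrievability. For given $M$, $n$, and $\cT$, let $\CC(\delta,\epsilon)$ be the least value of $u+a$ among schemes for one-bit files with TV leakage at most $\delta$ and error probability at most $\epsilon$. Thus $\CC(0,0)$ is the complexity of perfect PIR.

We call $(P^m)$ \emph{$C$-dominated} if some PMF $\nu$ on query tuples satisfies $P^m_T\le C\nu_T$ for all $m$ and all $T\in\cT$. Taking marginals then gives $P^m_S\le C\nu_S$ for all $S\in\cD$.

\subsection{List Conversions}

\begin{definition}
A \emph{list conversion} of $(P^m)$ of length $L$ is a family $(\widehat P^m)$ of PMFs on $\prod_l(\cQ_l\cup\{\bot\})^L$ with the following property. For every tuple of lists in $\operatorname{supp}\widehat P^m$, there is a $q\in\operatorname{supp}P^m$ such that $q_l$ occurs in the $l$-th list for all $l$.
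\end{definition}

If the servers answer every nonblank entry, a list conversion of a WPIR scheme has perfect retrievability, query length $L(u+1)$, and answer length $La$. Conversions of lengths $L_1$ and $L_2$ compose to one of length $L_1L_2$. In the composition each outer blank is replaced by $L_1$ blanks. This is a local operation, so it preserves perfect privacy.

\section{From WPIR to Perfect PIR}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\cT$ be a nonempty collusion pattern. Every family $(P^m)_{m\in[M]}$ with MaxL at most $\rho$ against $\cT$ has a perfectly private list conversion of length
\[
L=O\bigl(12^tK^6\,2^\rho\log M\bigr),
\]
where the implied constant is absolute. Hence a WPIR scheme with MaxL at most $\rho$ and lengths $u,a$ yields a perfect scheme on the same servers with lengths $L(u+1)$ and $La$.
\end{theorem}

The next example shows the last step of the construction in its simplest form.

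\begin{example}\label{ex:switch}
Let $\cT=\{T_1,T_2\}$. Suppose that, for $i=1,2$, we have a query procedure with an on/off switch and three properties. It retrieves the requested file when it is on. The view of $T_i$ depends neither on the switch nor on the request. The view of the other coalition does not depend on the request when the switch is a fair coin.

Running both procedures with independent fair switches is perfectly private, but fails with probability $1/4$. Now bias the pair of switches so that it is uniform on $\{(0,1),(1,0)\}$. Retrieval always succeeds. The view of $T_1$ is affected only by the second switch, which is still fair, and symmetrically for $T_2$. Privacy is therefore still perfect.
\end{example}

We build such procedures in three steps and then generalize the bias.

\subsection{Reducing the Leakage to a Constant}

Hiding the real query among $O(K^22^\rho)$ partial dummy queries leaves a leakage that depends only on $K$.

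\begin{lemma}\label{lem:dilute}
A family with MaxL at most $\rho$ has an $8K$-dominated list conversion of length $1+K\lceil K2^\rho\rceil$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:dilute}.
\end{IEEEproof}

\subsection{Protecting One Coalition}

The next step gives perfect privacy against one coalition $T$. It also bounds the leakage to every other set $S\in\cD$, conditionally on each value of the view that $S$ shares with $T$.

\begin{lemma}\label{lem:one}
Let $(P^m)$ be $C$-dominated and let $T\in\cT$. Put $\lambda=\lceil8C\ln(4M)\rceil$ and $\Gamma=2^{t+3}C$. There are a list conversion $(A^m)$ of length $\lambda$, a PMF $\pi$ on its $T$-views, and a PMF $B^S$ on its $S$-views for each $S\in\cD$, such that for all $m$ and $S$,
\begin{equation}\label{eq:one}
A^m_T=\pi,\qquad A^m_S\le\Gamma B^S,\qquad (B^S)_{S\cap T}=\pi_{S\cap T}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
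See Appendix~\ref{app:one}.
\end{IEEEproof}

\subsection{A Switch Hidden From One Coalition}

For $S\in\cD$, define
\[
c_S=\sum_{W\in\cD:\,W\supseteq S}(-1)^{|W|-|S|},\qquad \kappa=\sum_{S\in\cD}|c_S|.
\]
Since $\cD$ is closed under taking subsets, exchanging the order of summation gives $\sum_{S\in\cD:\,S\supseteq U}c_S=1$ for every $U\in\cD$. In particular,
\[
\sum_{S\in\cD}c_S=1,\qquad 1\le\kappa\le\sum_{W\in\cD}2^{|W|}\le3^tK.
\]
Let $V\in\cD$, and let $H$ map the subsets of $V$ into a real vector space. By M\"obius inversion, $H(W)=\sum_{U\subseteq W}h(U)$ for some $h$. Therefore
\begin{equation}\label{eq:mobius}
\sum_{S\in\cD}c_SH(S\cap V)=\sum_{U\subseteq V}h(U)\sum_{S\in\cD:\,S\supseteq U}c_S=H(V).
\end{equation}

\begin{lemma}\label{lem:switch}
In the setting of Lemma~\ref{lem:one}, let $\eta=1/(\kappa\Gamma)$. There are PMFs $\On^m$ and $\Off^m$ on $n$-tuples of lists of length $2^{|T|}\lambda$ such that:
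\begin{enumerate}
\item $(\On^m)$ is a list conversion of $(P^m)$;
\item $\On^m_T=\Off^m_T$, and this PMF does not depend on $m$;
\item the family $\eta\On^m+(1-\eta)\Off^m$ is perfectly private against $\cT$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
A \emph{row} is an $n$-tuple whose $l$-th entry is a list of length $\lambda$ for server $l$ or a blank. For $S\subseteq[n]$ and a PMF $G$ on $S$-views, define $\Sh_S(G)$ by the following experiment. Draw one row from $G$. For every $U\subseteq T$ other than $S\cap T$, independently draw one row from $\pi_U$. Arrange these $2^{|T|}$ rows in uniformly random order, and give the $l$-th column to server $l$. The map $G\mapsto\Sh_S(G)$ extends linearly to signed measures and preserves pointwise inequalities. It has two further properties.

First, suppose that $G_{S\cap T}=\pi_{S\cap T}$. Then the $T$-view of $\Sh_S(G)$ is a shuffle of independent rows, one from $\pi_U$ for each $U\subseteq T$. Its PMF, which we call $\Pi$, is the same for all such $S$ and $G$.

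Second, fix $m$ and $V\in\cT$. The $V$-view of $\Sh_S(A^m_S)$ is a shuffle of independent rows. Their PMFs form the multiset $\{\pi_{U\cap V}:U\subseteq T\}$, with one copy of $\pi_{S\cap V\cap T}$ replaced by $A^m_{S\cap V}$. This multiset depends on $S$ only through $S\cap V$. The statement includes the case $S=[n]$, so \eqref{eq:mobius} gives
\begin{equation}\label{eq:cancel}
\Bigl(\sum_{S\in\cD}c_S\Sh_S(A^m_S)\Bigr)_V=\bigl(\Sh_{[n]}(A^m)\bigr)_V .
\end{equation}

Now define
\begin{align*}
\On^m&=\Sh_{[n]}(A^m),\\
\Omega&=\sum_{S\in\cD}\frac{|c_S|}{\kappa}\Sh_S(B^S),\\
\Off^m&=\frac1{1-\eta}\Bigl(\Omega-\eta\sum_{S\in\cD}c_S\Sh_S(A^m_S)\Bigr).
\end{align*}
By \eqref{eq:one}, $\eta|c_S|A^m_S\le(|c_S|/\kappa)B^S$, so $\Off^m$ is nonnegative. It has total mass $1$ because $\sum_Sc_S=1$.

Property 1) holds because $\On^m$ contains a row drawn from $A^m$. By \eqref{eq:one}, every shuffle in the three definitions has $T$-marginal $\Pi$, which gives 2). By \eqref{eq:cancel}, the $V$-marginal of $\eta\On^m+(1-\eta)\Off^m$ is $\Omega_V$ for every $V\in\cT$. This does not depend on $m$, which gives 3).
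\end{IEEEproof}

\subsection{The Biased Random Strategy}\label{sec:bias}

We now prove Theorem~\ref{thm:main}. Apply Lemma~\ref{lem:dilute}. Then apply Lemma~\ref{lem:switch} to the resulting family, with $C=8K$, once for each $T\in\cT$. Denote the outcomes by $\On^{T,m}$ and $\Off^{T,m}$. The value of $\eta$ is the same for all $T$.

\subsubsection{Query Generation}
Let $R=\lceil1/\eta\rceil$. Let $b$ be the PMF of $R$ independent Bernoulli$(\eta)$ bits, and put $\theta=b(\mathbf0)=(1-\eta)^R\le1/e$. For $s\in\{0,1\}^R$, define
\[
\psi(s)=\begin{cases}1&\text{if }s=\mathbf0,\\-\theta/(1-\theta)&\text{otherwise.}\end{cases}
\]
Then $|\psi|\le1$ and $\sum_sb(s)\psi(s)=0$. Hence
\begin{equation}\label{eq:bias}
z(\mathbf s)=\Bigl(\prod_{T\in\cT}b(s_T)\Bigr)\Bigl(1-\prod_{T\in\cT}\psi(s_T)\Bigr)
\end{equation}
is a PMF on arrays $\mathbf s=(s_T)_{T\in\cT}$ with $s_T\in\{0,1\}^R$.

The user draws $\mathbf s\sim z$. Given $\mathbf s$, it draws one tuple of lists independently for each pair $(T,r)\in\cT\times[R]$. It uses $\On^{T,m}$ if $s_{T,r}=1$ and $\Off^{T,m}$ otherwise. Each server receives its $KR$ lists in a fixed order.

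\subsubsection{Answer Construction}
Each server answers all the original queries in its lists. The total list length is at most
\[
KR\cdot2^t\lambda\cdot\bigl(1+K\lceil K2^\rho\rceil\bigr).
\]
Since $R=O(6^tK^2)$ and $\lambda=O(K\log M)$, this is $O(12^tK^62^\rho\log M)$.

\subsubsection{Perfect Retrievability}
The all-zero array has probability zero under \eqref{eq:bias}. Thus at least one tuple is drawn from some $\On^{T,m}$. By property 1) of Lemma~\ref{lem:switch}, the construction is a list conversion.

\subsubsection{Perfect Privacy}
Fix $V\in\cT$. By property 2), the $V$-views of the $R$ tuples with $T=V$ have a fixed distribution, whatever $\mathbf s$ and $m$ are. They are therefore independent of all other tuples, and $s_V$ can be summed out. Since $\sum_sb(s)\psi(s)=0$,
\[
\sum_{s_V}z(\mathbf s)=\prod_{T\ne V}b(s_T).
\]
Hence the tuples with $T\ne V$ are independent, with PMFs $\eta\On^{T,m}+(1-\eta)\Off^{T,m}$. By property 3), the distribution of their $V$-views does not depend on $m$. This proves Theorem~\ref{thm:main}.

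\section{Schemes With Errors and Statistical Leakage}\label{sec:stat}

In this section, implied constants depend only on $n$ unless stated otherwise. For a scheme with one-bit files, define
\[
\adv(m,q)=2\Pr_x[\text{the decoder returns }x_m\text{ on index $m$ and queries $q$}]-1,
\]
where $x$ is uniform. If the error probability is at most $\epsilon$, then $\mathbb E[\adv(\Theta,Q)]\ge1-2\epsilon$. Since $\adv\le1$, it follows that for every $\gamma>0$,
\begin{equation}\label{eq:adv}
\Pr[\adv(\Theta,Q)\ge\gamma]\ge1-2\epsilon-\gamma.
\end{equation}

The next lemma biases the strategy toward queries that are useful and not too revealing. Its proof produces a WPIR scheme, to which Theorem~\ref{thm:main} applies.

\begin{lemma}\label{lem:extract}
Consider an IR scheme with lengths $u,a$, a collusion pattern $\cS$, a PMF $\nu$ on query tuples, and numbers $C\ge1$ and $\gamma>0$. Suppose that
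\begin{equation}\label{eq:good}
\Pr\bigl[\adv(\Theta,Q)\ge\gamma\text{ and }P^\Theta_T(Q_T)\le C\nu_T(Q_T)\text{ for all }T\in\cS\bigr]\ge2\gamma.
\end{equation}
Then there is a perfect $(M,n)$ scheme for $\cS$ with query length $O(C\gamma^{-1}u\log M)$ and answer length $O(C\gamma^{-4}a(u+\log M)\log M)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:extract}.
\end{IEEEproof}

\subsection{Equivalence With Perfect PIR}

\begin{theorem}\label{thm:stat}
Consider an $(M,n)$ IR scheme with lengths $u,a$ and error probability at most $\epsilon$. Let $\cT$ be a nonempty collusion pattern and let $0<\sigma\le1$.
\begin{enumerate}
\item If the TV leakage is at most $\delta$ and $K\delta+2\epsilon\le1-\sigma$, then there is a perfect scheme for $\cT$ with query length $O(\sigma^{-2}u\log M)$ and answer length $O(\sigma^{-5}a(u+\log M)\log M)$.
\item If, in addition, the scheme has perfect retrievability, then the answer length can be taken to be $O(\sigma^{-2}a\log M)$. This holds for any file size.
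\item If the MI leakage is at most $\rho$ and $2\epsilon\le1-\sigma$, then the conclusion of 1) holds with both lengths multiplied by $2^{4K(\rho+1)/\sigma}$.
\end{enumerate}
In particular, fix $n$, $\cT$, $\delta$, and $\epsilon$ with $K\delta+2\epsilon<1$, and let $c=\CC(\delta,\epsilon)$. Then
\begin{equation}\label{eq:equiv}
c\le\CC(0,0)\le O\bigl(c\,(c+\log M)\log M\bigr),
\end{equation}
and $\CC(0,0)=O(c\log M)$ if $\epsilon=0$.
\end{theorem}

\begin{IEEEproof}
Let $\nu=\frac1M\sum_mP^m$ and $\mathcal E^m_T=\{y:P^m_T(y)>C\nu_T(y)\}$. Then $\nu_T(\mathcal E^m_T)\le1/C$. If the TV leakage is at most $\delta$, convexity gives $\|P^m_T-\nu_T\|_{\mathsf{TV}}\le\delta$. Hence
\begin{equation}\label{eq:tail}
P^m_T(\mathcal E^m_T)\le\delta+1/C.
\end{equation}

For 1), take $C=4K/\sigma$ and $\gamma=\sigma/4$. By \eqref{eq:adv} and \eqref{eq:tail}, the probability in \eqref{eq:good} with $\cS=\cT$ is at least
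\[
1-2\epsilon-\gamma-K\delta-K/C\ge\sigma/2=2\gamma.
\]
Lemma~\ref{lem:extract} gives the claim.

For 2), keep this $C$, and condition each $P^m$ on the event that $q_T\notin\mathcal E^m_T$ for all $T$. This event has probability at least $\sigma/2$. The conditioned $T$-marginals are at most $(2C/\sigma)\nu_T$, so the MaxL is at most $\log(8K/\sigma^2)$. Retrievability is unaffected, and Theorem~\ref{thm:main} applies.

For 3), let $Z=\log\bigl(P^\Theta_T(Q_T)/\nu_T(Q_T)\bigr)$. Then $\mathbb E[Z]\le\rho$ and $\mathbb E[2^{-Z}]\le1$. Since $\max\{-Z,0\}\le2^{-Z}$, we get $\mathbb E[\max\{Z,0\}]\le\rho+1$. Take $\log C=4K(\rho+1)/\sigma$. Markov's inequality gives $\Pr[Z>\log C]\le\sigma/(4K)$ for each $T$. Thus \eqref{eq:good} holds with $\gamma=\sigma/4$, and Lemma~\ref{lem:extract} applies.
\end{IEEEproof}

By \eqref{eq:equiv}, polylogarithmic communication is achievable in the statistical model if and only if it is achievable in the perfect model. The same is true for subpolynomial communication. Likewise, a superpolylogarithmic lower bound needs to be proved only for perfect schemes.

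\subsection{Time-Sharing for Arbitrary Leakage and Error}

A \emph{time-sharing scheme} has weights $w_\cS\ge0$, indexed by the subpatterns $\cS\subseteq\cT$, with sum at most $1$. With probability $w_\cS$, independently of the request, the user announces $\cS$ and runs a perfect scheme for $\cS$. With the remaining probability it sends blank queries and guesses. The next theorem places no restriction on $(\delta,\epsilon)$.

\begin{theorem}\label{thm:ts}
Fix $0<\sigma<1$. For every IR scheme with lengths $u,a$, TV leakage $\delta$, and error probability $\epsilon$, there is a time-sharing scheme with TV leakage at most $\delta+\sigma$ and error probability at most $\epsilon+\sigma$. Its query length is $O(u\log M)$ and its answer length is $O(a(u+\log M)\log M)$, with constants depending on $n$ and $\sigma$.
\end{theorem}

\begin{IEEEproof}
Use the sets $\mathcal E^m_T$ above with $C=1/\sigma$, and put $\gamma=2^{-K-2}\sigma$. Let $w'_\cS$ be the probability that $\adv(\Theta,Q)\ge\gamma$ and $\{T\in\cT:Q_T\notin\mathcal E^\Theta_T\}=\cS$. Set $w_\cS=w'_\cS$ if $w'_\cS\ge2\gamma$, and $w_\cS=0$ otherwise. Whenever $w_\cS>0$, Lemma~\ref{lem:extract} provides a perfect scheme for $\cS$ with the stated lengths.

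By \eqref{eq:adv}, $\sum_\cS w_\cS\ge1-2\epsilon-\gamma-2^{K+1}\gamma\ge1-2\epsilon-\sigma$. The error probability $(1-\sum_\cS w_\cS)/2$ is therefore at most $\epsilon+\sigma$. The TV leakage to $T$ is at most $\sum_{\cS\not\ni T}w_\cS$, which is at most $\delta+\sigma$ by \eqref{eq:tail}.
\end{IEEEproof}

\subsection{Locally Decodable Codes}

\begin{corollary}\label{cor:ldc}
Fix $n$ and $\xi,\sigma\in(0,1)$. Suppose that a code maps $M$ bits to $N$ symbols of $a$ bits each. Suppose also that a nonadaptive $n$-query decoder recovers any message bit with probability at least $(1+\sigma)/2$ whenever at most $\xi N$ symbols are corrupted. Then there is a perfect scheme for $n$ noncolluding servers with query length $O(\log N\log M)$ and answer length $O(a\log(NM)\log M)$, with constants depending on $n,\xi,\sigma$.
\end{corollary}

\begin{IEEEproof}
By~\cite{KT}, the code has a nonadaptive decoder that makes at most $n$ queries, reads each position with probability at most $n/(\xi N)$, and succeeds on every uncorrupted codeword with probability at least $(1+\sigma)/2$. Send its $l$-th query to server $l$, using a null query if necessary. Let $\nu$ be the product PMF whose factors put mass $1/2$ on the null query and $1/(2N)$ on each position. The family is dominated by $\nu$ with $C=2n/\xi$. By \eqref{eq:adv}, condition \eqref{eq:good} holds with $\gamma=\sigma/3$.
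\end{IEEEproof}

\section{Schemes With Additive Reconstruction}\label{sec:fss}

Let $\cF$ be a family of at least two functions from a finite set into a finite abelian group $\mathbb G$. A \emph{function secret sharing} (FSS) scheme~\cite{BGI} has a PMF $P^f$ on tuples of $u$-bit keys for each $f\in\cF$. Server $l$ expands its key $q_l$ into a function $\Eval_l(q_l)$. The keys are \emph{correct} if $\sum_l\Eval_l(q_l)=f$. Leakage is defined as before, with $f$ in place of $m$. A DPF is an FSS scheme for the functions that are nonzero in at most one point.

Theorem~\ref{thm:main} does not apply directly, because the dummy keys would contribute to the sum. For noncolluding servers, two other servers can cancel that contribution.

\begin{theorem}\label{thm:fss}
Consider $n\ge3$ noncolluding servers. An FSS scheme with always correct $u$-bit keys and MaxL at most $\rho$ yields a perfectly private $n$-server FSS scheme with always correct keys of length
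\[
O\bigl((\rho+1)(2^\rho u\log|\cF|+\log|\mathbb G|)\bigr).
\]
Suppose instead that the given scheme has TV leakage $\delta$, and that for every $f$ its keys are incorrect with probability at most $\epsilon$. If $n,\delta,\epsilon$ are fixed and $n\delta+\epsilon<1$, the same conclusion holds with key length $O(u\log|\cF|+\log|\mathbb G|)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:fss}.
\end{IEEEproof}

As an application, take a perfect PIR scheme for $n\ge3$ noncolluding servers over a fixed finite field $\mathbb F$. Suppose that server $l$ returns one linear form $\langle v_l(q_l),x\rangle$, and that the user combines the answers linearly with coefficients $b_l=b_l(m,q)$. Then $\sum_lb_lv_l(q_l)$ is the $m$-th unit vector. The keys $(q_l,\beta b_l)$ therefore share the point function with value $\beta$ at $m$. Only the second component leaks, so the MaxL is at most $\log|\mathbb F|$. Theorem~\ref{thm:fss} gives a perfect DPF with keys of $O(u\log M)$ bits on the same $n$ servers.

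\section{Converse Results}\label{sec:conv}

We first show that both factors in $2^\rho\log M$ are needed in Theorem~\ref{thm:main}. The example is the standard integrality gap instance for set cover~\cite[Ch.~13]{Vaz}. It bounds list conversions, and is not a lower bound for PIR itself.

\begin{theorem}\label{thm:conv}
Let $\cT$ be nonempty. Let $d\ge2$ and $1\le r\le2^d$ be integers, and put $M=r(2^d-1)$ and $\rho=\log(2r)$. There is a family $(P^m)_{m\in[M]}$ with MaxL at most $\rho$ whose perfectly private list conversions all have length $L\ge\frac14\,2^\rho\log M$.
\end{theorem}

\begin{IEEEproof}
Assume that server $1$ belongs to a coalition, and give constant queries to all other servers. Let $\cQ_1=[r]\times\mathbb F_2^d$. Index the requests by pairs $m=(i,v)$ with $i\in[r]$ and $v\in\mathbb F_2^d\setminus\{0\}$. For this request, let the first query be uniform on $\{(i,y):\langle y,v\rangle=1\}$. The MaxL is at most $\log(r2^d/2^{d-1})=\rho$.

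Under perfect privacy, any list that server $1$ can receive is possible for every request. It must therefore meet all $M$ supports. For each $i$, the vectors $y$ with $(i,y)$ in the list must then span $\mathbb F_2^d$. Hence $L\ge rd$, and $d\ge\frac12\log M$.
\end{IEEEproof}

For noncolluding servers, Theorem~\ref{thm:stat} covers every nontrivial pair of parameters.

\begin{theorem}\label{thm:dich}
Fix $n$ noncolluding servers and constants $\delta,\epsilon\ge0$. If $n\delta+2\epsilon<1$, then \eqref{eq:equiv} holds. If $n\delta+2\epsilon\ge1$, then $\CC(\delta,\epsilon)\le\lceil\log(M+1)\rceil+1$.
\end{theorem}

\begin{IEEEproof}
The first claim is Theorem~\ref{thm:stat} with $K=n$. For the second, let $\delta'=\min\{\delta,1/n\}$. With probability $n\delta'$, the user sends $m$ to one uniformly chosen server, which returns $x_m$, and sends null queries to the others. Otherwise it sends only null queries and guesses. The TV leakage is $\delta'$, and the error probability is $(1-n\delta')/2\le\epsilon$.
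\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

For one-round PIR with a fixed number of servers, we showed that statistical leakage and errors with $K\delta+2\epsilon<1$ save at most a polynomial amount of communication, up to factors of $\log M$. Leakage alone saves at most a factor $O(\log M)$. Both results hold for every collusion pattern. WPIR with bounded MaxL serves as the link between the two models.

Three questions remain. Removing errors multiplies the answer length by the query length, and we do not know whether this is necessary. Our conversions control communication, and we make no claim about their running time. Finally, the additive conversion is proved only for noncolluding servers.

\appendices

\section{Proof of Lemma~\ref{lem:dilute}}\label{app:dilute}

For each $T\in\cT$, normalize $\max_mP^m_T$ to a PMF on $T$-views, and extend it arbitrarily to a PMF on $\prod_l\cQ_l$. Let $\nu$ be the average of these $K$ PMFs. Then $P^m_T\le C_0\nu_T$ with $C_0=K2^\rho$.

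Draw one row from $P^m$. For every $T\in\cT$, independently draw $\lceil C_0\rceil$ rows from $\nu_T$, with blanks outside $T$. Shuffle all rows uniformly and give the $l$-th column to server $l$. Call the resulting PMF $\bar P^m$. Define $\bar\nu$ in the same way, with the first row drawn from $\nu$.

Fix $T$. In the $T$-view, the number $N$ of rows without blanks is fixed, and $N>C_0$. Under $\bar\nu$, these rows $y_1,\dots,y_N$ are independent with PMF $\nu_T$. Under $\bar P^m$, a uniformly chosen one of them has PMF $P^m_T$ instead. Their positions and the other rows are independent of $y_1,\dots,y_N$ and have the same distribution in both cases. The likelihood ratio of the $T$-view is therefore
\[
\frac{\bar P^m_T}{\bar\nu_T}=\frac1N\sum_{j=1}^N\frac{P^m_T(y_j)}{\nu_T(y_j)}.
\]
Its mean under $\bar P^m$ is at most $(C_0+N-1)/N\le2$. By Markov's inequality and a union bound, with probability at least $1/2$ this ratio is at most $4K$ for all $T$. Condition $\bar P^m$ on that event. The result is a list conversion whose $T$-marginals are at most $8K\bar\nu_T$.

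\section{Proof of Lemma~\ref{lem:one}}\label{app:one}

Let $\nu$ dominate the family, and put $f_m=P^m_T/\nu_T$ on $\operatorname{supp}\nu_T$. Then $0\le f_m\le C$, and $f_m$ has mean $1$ under $\nu_T$. Let $Y=(Y_1,\dots,Y_\lambda)\sim\nu_T^{\otimes\lambda}$. For $U\subseteq T$, write $Y_U=(Y_{1,U},\dots,Y_{\lambda,U})$ for the part of $Y$ that belongs to the servers in $U$.

\emph{Admissible lists.} Start with the set $\Sigma$ of all $y$ in the support of $Y$ such that
\begin{equation}\label{eq:typ}
\sum_{j=1}^\lambda f_m(y_j)\ge\lambda/2\qquad\text{for all }m\in[M].
\end{equation}
By \eqref{eq:chernoff} and a union bound, $\Pr[Y\in\Sigma]\ge3/4$. As long as some pair $(U,y_U)$ with $U\subseteq T$ satisfies
\[
0<\Pr[Y\in\Sigma\mid Y_U=y_U]<2^{-t-2},
\]
delete from $\Sigma$ all elements with this $U$-view. Each pair is used at most once, and it removes mass less than $2^{-t-2}\Pr[Y_U=y_U]$. The total mass removed is thus at most $2^{|T|}2^{-t-2}\le1/4$. The final set has probability $p\ge1/2$.

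Let $\pi$ be the PMF of $Y$ conditioned on the final set $\Sigma$. By the stopping rule,
\begin{equation}\label{eq:fiber}
\pi_U(y_U)>0\quad\Longrightarrow\quad\pi_U(y_U)\ge\frac{2^{-t-2}}{p}\,\nu_U^{\otimes\lambda}(y_U).
\end{equation}

\emph{The conversion.} Draw $y\sim\pi$. Choose $j\in[\lambda]$ with probability proportional to $f_m(y_j)$. Then draw queries $w$ for the servers outside $T$ from $P^m$ conditioned on $q_T=y_j$. A server $l\in T$ receives $(y_{1,l},\dots,y_{\lambda,l})$. A server $l\notin T$ receives $w_l$, padded with blanks. This defines $A^m$. The tuple $(y_j,w)$ lies in $\operatorname{supp}P^m$, so $(A^m)$ is a list conversion. By construction, $A^m_T=\pi$.

\emph{The other views.} By \eqref{eq:typ},
\[
A^m(y,w)\le\frac2{\lambda p}\sum_{j=1}^\lambda P^m(y_j,w)\prod_{i\ne j}\nu_T(y_i).
\]
Fix $S\in\cD$ and put $U=S\cap T$. Sum over the coordinates of all servers outside $S$, and use $P^m_S\le C\nu_S$. Writing $v=w_{S\setminus T}$, we obtain
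\[
A^m_S(y_U,v)\le\frac{2C}{\lambda p}\sum_{j=1}^\lambda\nu_S(y_{j,U},v)\prod_{i\ne j}\nu_U(y_{i,U}).
\]
The right-hand side does not depend on $m$. Hence
\[
g(y_U):=\sum_v\max_mA^m_S(y_U,v)\le\frac{2C}{p}\,\nu_U^{\otimes\lambda}(y_U).
\]
Since $A^m_U=\pi_U$ for all $m$, we have $g(y_U)>0$ exactly when $\pi_U(y_U)>0$. In that case, \eqref{eq:fiber} gives $g(y_U)\le\Gamma\pi_U(y_U)$. Define
\[
B^S(y_U,v)=\frac{\pi_U(y_U)}{g(y_U)}\max_mA^m_S(y_U,v)
\]
if $\pi_U(y_U)>0$, and $B^S(y_U,v)=0$ otherwise. This is a PMF with $U$-marginal $\pi_U$, and it satisfies $A^m_S\le\Gamma B^S$.

\section{Proof of Lemma~\ref{lem:extract}}\label{app:extract}

\emph{Biasing the queries.} Let $\cG_m$ be the set of $q$ for which $(m,q)$ satisfies the event in \eqref{eq:good}. Put $\cM=\{m:P^m(\cG_m)\ge\gamma\}$. By \eqref{eq:good}, $|\cM|\ge\gamma M$. For $m\in\cM$, let $\widetilde P^m$ be $P^m$ conditioned on $\cG_m$. Then
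\begin{equation}\label{eq:dom}
\widetilde P^m_T\le(C/\gamma)\,\nu_T\qquad\text{for all }T\in\cS.
\end{equation}

\emph{Removing the errors.} Let $k=\lceil2\gamma^{-2}\ln(2M2^{nu})\rceil$, and let $r_1,\dots,r_k\in\{0,1\}^M$ be independent and uniform. Fix $x$, $m\in\cM$, and $q\in\cG_m$. For each $i$, run the decoder on the answers to $q$ for the database $x\oplus r_i$, and add the $m$-th bit of $r_i$ to its output. The $k$ results are independent, and each equals $x_m$ with probability at least $(1+\gamma)/2$. By Hoeffding's inequality, a strict majority of them is correct except with probability
\[
e^{-k\gamma^2/2}\le\frac1{2M2^{nu}}.
\]
There are at most $M2^{nu}$ pairs $(m,q)$. Thus, with probability at least $1/2$, the sequence $(r_1,\dots,r_k)$ is \emph{good for $x$}, meaning that the majority is correct for all $m\in\cM$ and all $q\in\cG_m$.

Draw $M+1$ independent sequences. The probability that some $x$ has no good sequence among them is at most $2^M2^{-M-1}<1$. Fix a public collection that contains a good sequence for every $x$.

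All servers know $x$, so they agree on the first sequence that is good for it. Each server returns the index of that sequence and its $k$ answers for the shifted databases. The user then recovers $x_m$ without error for every $m\in\cM$ and $q\in\cG_m$. The queries have not changed.

\emph{Covering all indices.} Split $[M]$ into at most $\lceil1/\gamma\rceil$ groups of size at most $|\cM|$. Choose a map $h:[M]\to\cM$ that is injective on each group. For each group, form a virtual database that holds $x_m$ at position $h(m)$ for every $m$ in the group, and zeros elsewhere. To request $m$, the user draws $q\sim\widetilde P^{h(m)}$. The servers answer this same query on all virtual databases, as above.

This is an $(M,n)$ WPIR scheme with query length $u$ and answer length
\[
\lceil1/\gamma\rceil\bigl(ka+\lceil\log(M+1)\rceil\bigr)=O\bigl(\gamma^{-3}a(u+\log M)\bigr).
\]
If $\cS$ is empty, it is already perfect. Otherwise, its MaxL against $\cS$ is at most $\log(C/\gamma)$ by \eqref{eq:dom}, and Theorem~\ref{thm:main} completes the proof.

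\section{Proof of Theorem~\ref{thm:fss}}\label{app:fss}

The second assertion reduces to the first. Put $\sigma=1-n\delta-\epsilon$ and apply \eqref{eq:tail} with $C=2n/\sigma$. Condition $P^f$ on the event that the keys are correct and $q_l\notin\mathcal E^f_{\{l\}}$ for all $l$. This event has probability at least $\sigma/2$, so the conditioned scheme has MaxL at most $\log(4n/\sigma^2)$.

For the first assertion, put $C=2^\rho$. Fix a server $l$. There is a PMF $\mu$ on its keys with $P^f_l\le C\mu$ for all $f$. We write $P=P^f_l$.

\emph{A list with a common distribution.} Let $\lambda=\lceil8C\ln(2|\cF|)\rceil$, $\lambda'=\lceil5C\rceil$, and $N=\lambda+\lambda'-1$. Let $\pi$ be $\mu^{\otimes\lambda}$ conditioned on the event that $\sum_jP^{g}_l(y_j)/\mu(y_j)\ge\lambda/2$ for all $g\in\cF$. By \eqref{eq:chernoff}, $\pi\le2\mu^{\otimes\lambda}$. Consider a list $Y\sim\pi\otimes\mu^{\otimes\lambda'}$, made of two blocks. Its distribution does not depend on $f$.

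Choosing an entry of the first block with probability proportional to $P/\mu$ gives a key with some PMF $\widetilde P\le4P$. Put
\[
\theta=\Bigl(1-\frac1{2C}\Bigr)^{\lambda'}<\frac18,\qquad \widehat P=\frac{P-\theta\widetilde P}{1-\theta}.
\]
Then $\widehat P$ is a PMF with $P/2\le\widehat P\le8P/7\le2C\mu$.

Scan the second block, accept each entry $y$ independently with probability $\widehat P(y)/(2C\mu(y))$, and select the first accepted entry. With probability $\theta$ no entry is accepted. In that case, select from the first block as above. The selected key $E$ has PMF $(1-\theta)\widehat P+\theta\widetilde P=P$.

Let $Z$ be the list with the selected entry deleted, and let $G_{f,e}$ be the PMF of $Z$ given $E=e$. Consider $\Pr[E=e,Z=z]$. Each of the at most $6C$ positions in the second block contributes at most $\frac{8}{7C}P(e)\mu^{\otimes N}(z)$ to it. Each of the $\lambda$ positions in the first block contributes at most $\frac4\lambda P(e)\mu^{\otimes N}(z)$. The first position in the second block contributes exactly $\frac1{2C}\widehat P(e)G_0(z)$, where $G_0=\pi\otimes\mu^{\otimes(\lambda'-1)}$. Therefore
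\begin{equation}\label{eq:junk}
\frac{G_0}{4C}\le G_{f,e}\le11\,\mu^{\otimes N}.
\end{equation}

\emph{Candidates for the dummy keys.} Let $R=\lceil22\ln(4C)\rceil$ and $\theta'=(21/22)^R\le1/(4C)$. Draw independent candidates $Z^{(0)}\sim G_0$ and $Z^{(1)},\dots,Z^{(R)}\sim\mu^{\otimes N}$. Their distribution depends on neither $f$ nor $e$. By \eqref{eq:junk},
\[
\widehat G=\frac{G_{f,e}-\theta'G_0}{1-\theta'}
\]
is a PMF with $\widehat G\le22\mu^{\otimes N}$. Accept each of $Z^{(1)},\dots,Z^{(R)}$ independently with probability $\widehat G/(22\mu^{\otimes N})$. Let $J$ be the first accepted index, or $0$ if there is none. Then $Z^{(J)}$ has PMF $(1-\theta')\widehat G+\theta'G_0=G_{f,e}$.

\emph{Key generation.} Draw $q\sim P^f$. For each $l$, do the following with fresh randomness, reading server indices modulo $n$.
\begin{enumerate}
\item Draw the candidates for $l$, and choose $J$ as above with $e=q_l$.
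\item Draw a list $Y_l$ from the conditional distribution of $Y$ given $(E,Z)=(q_l,Z^{(J)})$, and give it to server $l$. This list is $Z^{(J)}$ with $q_l$ inserted.
\item Give all $R+1$ candidates to both servers $l+1$ and $l+2$. Give each of these two servers one of two uniform additive shares, over $\mathbb Z_{|\mathbb G|}$, of the negative of the indicator vector of $J$.
\end{enumerate}

\emph{Evaluation.} Server $l$ adds up $\Eval_l$ over the entries of $Y_l$. Each of servers $l+1$ and $l+2$ adds up $\Eval_l$ over the entries of every candidate for $l$, and combines these $R+1$ sums with its share as coefficients. The three contributions add up to $\Eval_l(q_l)$. Every server outputs the sum of its contributions, so the outputs add up to $f$.

\emph{Privacy.} The pair $(q_l,Z^{(J)})$ has the same distribution as $(E,Z)$. Hence $Y_l\sim\pi\otimes\mu^{\otimes\lambda'}$ for every $f$. Server $l$ also sees the candidates for $l-1$ and $l-2$, and one share for each. Since $n\ge3$, these indices differ from $l$. The candidates are therefore independent of $Y_l$, and their distribution does not depend on $f$. The two shares are uniform and independent of each other and of the rest of the view.

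Each new key consists of $O(RN)$ original keys and $O(R)$ elements of $\mathbb Z_{|\mathbb G|}$. Since $R=O(\rho+1)$ and $N=O(2^\rho\log|\cF|)$, the stated length follows.

\begin{thebibliography}{99}
\bibitem{CGKS} B.~Chor, O.~Goldreich, E.~Kushilevitz, and M.~Sudan, ``Private information retrieval,'' \emph{J. ACM}, vol.~45, no.~6, 1998.
\bibitem{Yek} S.~Yekhanin, ``Towards 3-query locally decodable codes of subexponential length,'' \emph{J. ACM}, vol.~55, no.~1, 2008.
\bibitem{Efr} K.~Efremenko, ``3-query locally decodable codes of subexponential length,'' in \emph{Proc. STOC}, 2009.
\bibitem{DG} Z.~Dvir and S.~Gopi, ``2-server PIR with sub-polynomial communication,'' in \emph{Proc. STOC}, 2015.
\bibitem{GKS} F.~Ghasemi, S.~Kopparty, and M.~Sudan, ``Improved PIR schemes using matching vectors and derivatives,'' in \emph{Proc. STOC}, 2025.
\bibitem{GR} A.~Gupte and S.~Ragavan, ``Exponentially fewer-server PIR from sparser $S$-decoding polynomials,'' arXiv:2607.22033, 2026.
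\bibitem{Quasi} ``Quasipolynomial-size private simultaneous messages, improved PIR and LDC,'' arXiv:2612.15483, 2026.
\bibitem{GKST} O.~Goldreich, H.~Karloff, L.~J. Schulman, and L.~Trevisan, ``Lower bounds for linear locally decodable codes and private information retrieval,'' \emph{Comput. Complexity}, vol.~15, no.~3, 2006.
\bibitem{WdW} S.~Wehner and R.~de~Wolf, ``Improved lower bounds for locally decodable codes and private information retrieval,'' in \emph{Proc. ICALP}, 2005.
\bibitem{Trev} L.~Trevisan, ``Some applications of coding theory in computational complexity,'' arXiv:cs/0409044, 2004.
\bibitem{KT} J.~Katz and L.~Trevisan, ``On the efficiency of local decoding procedures for error-correcting codes,'' in \emph{Proc. STOC}, 2000.
\bibitem{Lin} H.-Y. Lin, S.~Kumar, E.~Rosnes, A.~Graell~i~Amat, and E.~Yaakobi, ``Multi-server weakly-private information retrieval,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~2, 2022.
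\bibitem{BdW} J.~Bri\"et and R.~de~Wolf, ``Locally decodable quantum codes,'' arXiv:0806.2101, 2008.
\bibitem{SJ} H.~Sun and S.~A. Jafar, ``Multiround private information retrieval: Capacity and storage overhead,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~8, 2018.
\bibitem{TDG} R.~R. Toledo, G.~Danezis, and I.~Goldberg, ``Lower-cost $\epsilon$-private information retrieval,'' \emph{Proc. Privacy Enhancing Technol.}, no.~4, 2016.
\bibitem{Samy} I.~Samy, R.~Tandon, and L.~Lazos, ``On the capacity of leaky private information retrieval,'' in \emph{Proc. ISIT}, 2019.
\bibitem{AV} B.~Applebaum and P.~N. Vasudevan, ``Placing conditional disclosure of secrets in the communication complexity universe,'' in \emph{Proc. ITCS}, 2019.
\bibitem{BGIK} E.~Boyle, N.~Gilboa, Y.~Ishai, and V.~I. Kolobov, ``Information-theoretic distributed point functions,'' in \emph{Proc. ITC}, 2022.
\bibitem{LKZ} J.~Li, P.~Ke, and L.~F. Zhang, ``Efficient information-theoretic distributed point functions with general output groups,'' \emph{Des. Codes Cryptogr.}, vol.~93, no.~5, 2025.
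\bibitem{DZ} H.~Deng and L.~F. Zhang, ``Information-theoretic distributed point functions with shorter keys,'' arXiv:2604.24385, 2026.
\bibitem{Cuff} P.~Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013.
\bibitem{HJMR} P.~Harsha, R.~Jain, D.~McAllester, and J.~Radhakrishnan, ``The communication complexity of correlation,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~1, 2010.
\bibitem{AGM} N.~Alon, O.~Goldreich, and Y.~Mansour, ``Almost $k$-wise independence versus $k$-wise independence,'' \emph{Inf. Process. Lett.}, vol.~88, no.~3, 2003.
\bibitem{BIVW} A.~Bogdanov, Y.~Ishai, E.~Viola, and C.~Williamson, ``Bounded indistinguishability and the complexity of recovering secrets,'' in \emph{Proc. CRYPTO}, 2016.
\bibitem{Newman} I.~Newman, ``Private vs. common random bits in communication complexity,'' \emph{Inf. Process. Lett.}, vol.~39, no.~2, 1991.
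\bibitem{BDG} J.~Bri\"et, Z.~Dvir, and S.~Gopi, ``Outlaw distributions and locally decodable codes,'' in \emph{Proc. ITCS}, 2017.
\bibitem{IWK} I.~Issa, A.~B. Wagner, and S.~Kamath, ``An operational approach to information leakage,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~3, 2020.
\bibitem{BGI} E.~Boyle, N.~Gilboa, and Y.~Ishai, ``Function secret sharing,'' in \emph{Proc. EUROCRYPT}, 2015.
\bibitem{Vaz} V.~V. Vazirani, \emph{Approximation Algorithms}. Springer, 2001.
\end{thebibliography}

\end{document}
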